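# Square-Root Algorithms for Cycle Hitting Problems on Disk Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Triangle Hitting Set, Feedback Vertex Set and Odd Cycle Transversal on disk graphs, parameterized by the solution size $k$. We solve the first problem in $2^{O(\sqrt k)}n^{O(1)}$ time and the other two in $2^{O(\sqrt{k\log k})}n^{O(1)}$ time. The algorithms are deterministic and need no geometric representation. Up to logarithmic factors, the best previous exponents were $k^{2/3}$, $k^{2/3}$ and $k^{15/16}$. We also give a matching reduction: a $2^{o(\sqrt{k\log k})}n^{O(1)}$-time algorithm for either of the last two problems would solve 3-SAT in subexponential time, even if the disks are given.

## 1 Introduction

Given an $n$-vertex graph $G$ and an integer $k$, Triangle Hitting Set (THS), Feedback Vertex Set (FVS) and Odd Cycle Transversal (OCT) ask whether deleting at most $k$ vertices can make $G$ triangle-free, acyclic, or bipartite, respectively. On general graphs all three can be solved in $2^{O(k)}n^{O(1)}$ time [9].

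On planar graphs the exponent drops to $O(\sqrt k)$ for THS and FVS [11], and to $O(\sqrt k\log k)$ for OCT [22]. The same exponents are known for FVS and OCT on unit disk graphs [2, 3].

Disk graphs, the intersection graphs of arbitrary disks in the plane, contain both classes. Lokshtanov et al. [20] gave the first subexponential parameterized algorithms for them, and An, Cho and Oh [1] improved all three bounds. Berthe et al. [5] made further progress on THS and FVS, also for pseudo-disks. Most recently, Lokshtanov et al. [21] solved FVS in $2^{\tilde O(k^{2/3})}n^{O(1)}$ time on every class that excludes an induced minor. To our knowledge, no exponent below $k^{2/3}$ was known on disk graphs for any of the three problems.

**Our results.** We reach the square root for all three problems (Theorems 1 and 2). An algorithm is *robust* if its input is only the graph.

| THS | FVS | OCT | robust? | |
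|---|---|---|---|---|
| $\tilde O(k^{9/10})$ | $\tilde O(k^{13/14})$ | $\tilde O(k^{27/28})$ | yes | [20] |
| $\tilde O(k^{4/5})$ | $\tilde O(k^{9/10})$ | $\tilde O(k^{19/20})$ | yes | [1] |
| $\tilde O(k^{2/3})$ | $\tilde O(k^{7/8})$ | $\tilde O(k^{15/16})$ | no | [1] |
| $\tilde O(k^{3/4})$ | $\tilde O(k^{6/7})$ | | THS only | [5] |
| | $\tilde O(k^{2/3})$ | | yes | [21] |
| $O(\sqrt k)$ | $O(\sqrt{k\log k})$ | $O(\sqrt{k\log k})$ | yes | this paper |

*Table 1. An entry $f$ stands for running time $2^{f}n^{O(1)}$. The earlier OCT algorithms are randomized.*

One would expect the factor $\sqrt{\log k}$ to be removable, as it is for FVS on planar and unit disk graphs. However, we reduce 3-SAT with $N$ variables and clauses to FVS and OCT on disk graphs with $k=O(N^2/\log N)$ (Theorem 3). For THS, the standard reduction through planar Vertex Cover gives $k=O(N^2)$. So replacing any $O(\cdot)$ in the last row by $o(\cdot)$ would solve 3-SAT in $2^{o(N)}$ time, and all three bounds are tight under the Exponential Time Hypothesis (ETH).

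Recent preprints [18, 24] work on the premise that ETH is false, so we state hardness as an unconditional reduction. Even without ETH, the power $1/2$ is optimal unless 3-SAT can be solved in $2^{O(N^{1-\varepsilon})}$ time for some $\varepsilon>0$.

The algorithms start from a small triangle hitting set $M$. For an optimal solution $S$, the set $S\triangle M$ has size $O(k)$ and is a union of two triangle-free sets. We use separators that may be very large but contain little of $S\triangle M$, and we guess only that part.

Several ingredients are borrowed. Comparing two solutions through a separator is familiar from local search [8], and guessing a separator of an unknown solution is the method of Marx and Pilipczuk [23]. We also use logarithmic costs for cliques [4], iterative reweighting [7], and the treatment of a connected set of undeleted vertices as a single vertex [3, 22]. Our separators follow the scheme of Lipton and Tarjan [19]. Lemma 3 is a variant of the Sperner argument in [12]; see [14] for a related result on unit disks. Lemma 4 is a weak form of the padded decompositions of Davies et al. [10]. We prove these two tools for completeness and claim no novelty for them.

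## 2 Preliminaries

Logarithms are binary. We assume that $k$ exceeds a large constant and that $k\le n$. For a function $f$ on the vertices, $f(U)=\sum_{v\in U}f_v$. A vertex set is *triangle-free* if it induces no triangle.

A solution to any of the three problems hits all triangles. A maximal packing of triangles either rules out a solution or gives a triangle hitting set of size at most $3k$. Throughout, $M$ denotes a triangle hitting set and $F=V(G)\setminus M$.

**Disk graphs.** We fix a representation for the analysis only. The disk of $v$ is $D(v)$ and its radius is $r_v$. After enlarging and perturbing the disks slightly, no three centers are collinear. We draw vertices at the centers and edges as segments. We use the following packing fact.

**(P)** For every constant $c$, the disks of radius at least $r$ that meet a given disk of radius $cr$ can be covered by $O(1)$ cliques. In particular, a triangle-free set contains $O(1)$ of them.

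Indeed, each of them contains a disk of radius $r$ inside the concentric disk of radius $(c+2)r$, and hence one of $O(1)$ grid points.

Given a vertex order, let $N^+[v]$ consist of $v$ and its later neighbors. The next lemma gives an elimination order in the sense of [27].

**Lemma 1.** *There is a constant $\kappa$ such that, in polynomial time, one can order the vertices of a disk graph so that $|N^+[v]\cap T|\le\kappa$ for every vertex $v$ and every triangle-free set $T$.*

*Proof.* By (P), in every induced subgraph the closed neighborhood of a smallest disk is covered by $\kappa/2$ cliques, for a constant $\kappa$. So we can repeatedly remove a vertex whose current closed neighborhood has no triangle-free subset of size $\kappa+1$. Such a vertex is found by brute force. ∎

We always use this order. Every clique lies in $N^+[v]$ for its first vertex $v$. Two disjoint triangle-free sets $T,T'$ are joined by at most $\kappa(|T|+|T'|)$ edges.

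**Lemma 2 (folklore).** *If the edges $ab$ and $cd$ cross, then three of $a,b,c,d$ form a triangle.*

*Proof.* We have $|ac|+|bd|\le|ab|+|cd|\le r_a+r_b+r_c+r_d$, so $ac$ or $bd$ is an edge. Likewise $ad$ or $bc$ is an edge. Each combination forms a triangle with $ab$ or $cd$. ∎

**Levels.** Given vertex lengths $\ell\ge0$, the length of a path is the total length of all its vertices, and $\operatorname{dist}$ is the resulting distance. In a connected graph with root $o$, put
$$I_v=[\operatorname{dist}(o,v)-\ell_v,\ \operatorname{dist}(o,v)],\qquad \Lambda_o(\tau)=\{v:\tau\in I_v\}.$$
The following facts are immediate.

- **(L1)** Adjacent vertices have intersecting intervals. So after deleting the *level* $\Lambda_o(\tau)$, all intervals of a component lie on one side of $\tau$.
- **(L2)** $\int w(\Lambda_o(\tau))\,d\tau=\sum_v w_v\ell_v$ for all vertex weights $w$.
- **(L3)** Suppose that all lengths are at most $s$. On a shortest path from $o$, the vertices whose intervals meet a given interval of length $s'$ form a subpath of length at most $s'+2s$.

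Let $\theta$ be a median of the values $\operatorname{dist}(o,v)$ with respect to weights $\mu$, and let $0<\tau<s$. Call a vertex *central* if $I_v\subseteq(\theta-s,\theta+s)$. By (L1), after deleting $\Lambda_o(\theta-\tau)$ and $\Lambda_o(\theta+\tau)$, every component has at most half of the weight or consists of central vertices.

**Separating by root paths.** The walks in the next lemma may cross each other.

**Lemma 3.** *Let $H$ be a connected subgraph of $G$ with vertex weights $\mu\ge0$ and a root $o$. For each vertex $v$, fix a walk $P_v$ in $H$ from $v$ to $o$. There is a subgraph $\Pi$, consisting of the walks of at most six vertices and at most three edges of $H$ between these vertices, such that every connected subgraph of $H$ whose drawing avoids that of $\Pi$ has weight at most $\mu(H)/2$.*

*Proof.* Assume that $H$ has at least three vertices. Turn each crossing into a vertex of weight zero, and extend the resulting plane graph to a triangulation $\Delta$. For each vertex $z$ of $\Delta$, choose an edge $a_zb_z$ of $H$ through $z$. Let $Q_z$ be the walk in $\Delta$ that follows this edge to $a_z$ and then follows $P_{a_z}$.

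Call a subgraph *heavy* if its weight exceeds $\mu(H)/2$. It suffices to find a face $zz'z''$ such that deleting the vertices of $Q_z,Q_{z'},Q_{z''}$ from $\Delta$ leaves no heavy component. Suppose that there is no such face.

For an edge $e=zz'$ of $\Delta$, let $C_e$ be the closed walk $Q_z+e+Q_{z'}$, taken modulo 2. The graph $\Delta-Q_z-Q_{z'}$ has a unique heavy component, and it avoids $C_e$. Let $\sigma(e)\in\mathbb F_2$ be the parity of the number of times a generic curve from this component to infinity crosses $C_e$.

For a face with edges $e_1,e_2,e_3$, the sum $C_{e_1}+C_{e_2}+C_{e_3}$ is its boundary. The heavy component of the face lies in those of all three edges. Hence $\sigma(e_1)+\sigma(e_2)+\sigma(e_3)$ is $0$ for each inner face and $1$ for the outer face. The sum over all faces is therefore $1$, although it counts every edge twice. This is a contradiction. ∎

## 3 Triangle Hitting Set

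We compute a short list of separators, one of which is cheap to guess for the unknown solution. We then recurse on the components.

### 3.1 Computing the Separators

Let $m=|M|>20$. Call lengths $\ell$ *spreading* if $\sum_{v\in M}\min\{1,\operatorname{dist}(u,v)\}\ge m/20$ for every $u\in M$. Call a vertex set $Z$ *balanced* if every component of $G-Z$ contains at most $39m/40$ vertices of $M$.

**Lemma 4.** *Given spreading lengths, one can compute in polynomial time a list of balanced sets that supports a probability distribution with $\Pr[\operatorname{dist}(v,Z)\le\rho]=O(\rho)$ for all vertices $v$ and all $\rho\ge0$.*

*Proof.* Let $s=1/480$ and $Z_0=\{v:\ell_v>s\}$. If no component of $G-Z_0$ contains more than half of $M$, take $Z=Z_0$. Otherwise let $G'$ be that component.

In $G'$, fix a root $o$, shortest paths to $o$, and a median $\theta$ for the indicator weights of $M$. Apply Lemma 3 to $G'$. By (L3), the vertices of its six paths whose intervals meet $[\theta-s,\theta+s]$ form at most six subpaths, each of length at most $4s$. Pick a vertex $x_i$ on each. For $\tau$ uniform in $(0,s)$, take levels in $G'$ and let
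$$Z=Z_0\cup\Lambda_o(\theta-\tau)\cup\Lambda_o(\theta+\tau)\cup\bigcup_i\Lambda_{x_i}(5s+\tau).$$

To see that $Z$ is balanced, it suffices to consider a component $U$ of $G'-Z$ that consists of central vertices.

- Suppose that some vertex of $U$ is within distance $5s$ of some $x_i$ in $G'$. Then all of $U$ is within distance $6s$ of $x_i$, so its diameter is at most $1/40$. If $U$ meets $M$, spreading gives $m/20\le m/40+|M\setminus U|$.
- Otherwise, by (L1), no vertex of $U$ is on or adjacent to the six paths. By Lemma 2, the drawing of $U$ avoids $\Pi$. Hence $|M\cap U|\le m/2$.

The probability bound is trivial for $\rho\ge s$. For $\rho<s$, the ball of radius $\rho$ around $v$ avoids $Z_0$. If it lies in $G'$, then for any root its intervals lie in one interval of length $2\rho$. So each of the at most eight levels meets it with probability at most $2\rho/s$.

The algorithm tries all choices of the $x_i$ and the polynomially many distinct choices of $\tau$. It retains the balanced sets. ∎

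A *short path* is a path $v_0,\dots,v_j$ with $0\le j\le2$, with $v_0\in M$, and with all other vertices in $F$.

**Lemma 5.** *In polynomial time one can compute integer costs $\gamma_u\ge1$ for $u\in M$ and a list of pairs $(Z,W)$ of vertex sets with the following properties. Here $\pi_u=2^{-\gamma_u}$ on $M$, $\pi_v=1$ on $F$, and $C_1$ is a constant.*

*(a) Every $Z$ is balanced.*

*(b) Every short path that ends in $Z$ contains a vertex of $W$.*

*(c) For every triangle-free $K\subseteq M$, some pair satisfies $\pi(W)+\gamma(W\cap K)\le C_1\sqrt m$.*

*Proof.* **Costs.** Partition $M$ into groups by repeatedly removing a largest set of the form $N^+[v]\cap M'$, where $M'$ is the remaining part of $M$. If the group of $u$ has size $g$, put $\gamma_u=1+2\lceil\log g\rceil$.

In a clique inside $M$, the $j$-th last vertex to be removed belongs to a group of size at least $j$. Hence every clique of $G$ has $\pi$-weight at most $2+\sum_j j^{-2}=O(1)$.

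Let $\mathcal Y$ be the polytope of all $y\in\mathbb R_{\ge0}^M$ with $y(N^+[v]\cap M)\le\kappa$ for every $v$. It contains the indicator vector of every triangle-free $K\subseteq M$. Each group has $y$-weight at most $\kappa$, so
$$\sum_{u\in M}\gamma_u^2y_u=O(m)\qquad\text{for all }y\in\mathcal Y.\tag{1}$$

**A linear program.** Over $\ell,z\in\mathbb R_{\ge0}^{V(G)}$, minimize
$$\sum_v\pi_vz_v+\max_{y\in\mathcal Y}\sum_{u\in M}\gamma_uy_uz_u$$
subject to $\ell$ being spreading and to
$$\ell_{v_j}\le z_{v_0}+\dots+z_{v_j}\qquad\text{for every short path }v_0,\dots,v_j.\tag{2}$$
With auxiliary variables for the truncated distances and for the maximum, this is a linear program. Its constraints can be separated by shortest paths and by optimizing over $\mathcal Y$, so the ellipsoid method solves it in polynomial time.

**Its value is $O(\sqrt m)$.** We use the smallest-disk argument of [15]. Let $O_\rho$ be the disk of radius $\rho$ around the origin. Normalize so that $O_1$ is a smallest disk containing at least $m/20$ centers of $M$. Since $O_2$ is covered by 16 disks of radius less than 1, at least $m/5$ centers lie outside $O_2$.

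Let $f(p)=\min\{1,\max\{0,|p|-1\}\}$, and let $\ell_v$ be the difference between the maximum and the minimum of $f$ on $D(v)$. The distance between two vertices is at least the difference of $f$ at their centers, so $\ell$ is spreading. Also $\ell_v\le2\min\{r_v,1\}$, and $\ell_v=0$ unless $D(v)$ meets $O_2$.

Let $F_0\subseteq F$ consist of the vertices that are a largest disk on some short path, and those of radius at least 1 that meet $O_6$. By (P), there are $O(1)$ vertices of the second kind.

Each $u\in M$ accounts for $O(1)$ vertices of the first kind. On a short path $u,v_1$ or $u,v_1,v_2$, such a vertex either has radius at least $r_u$ and meets the concentric disk of radius $3r_u$, or it is $v_2$ with $r_u\le r_{v_1}\le r_{v_2}$. Apply (P) once in the first case and twice in the second. Thus $|F_0|=O(m)$.

Put $z_v=2\min\{r_v,1\}$ if $v\in M\cup F_0$ and $D(v)$ meets $O_6$, and $z_v=0$ otherwise. To check (2), assume that $D(v_j)$ meets $O_2$. If all radii on the path are less than 1, then all its disks meet $O_6$, and the largest one has $z\ge\ell_{v_j}$. Otherwise the last disk of radius at least 1 meets $O_6$ and has $z=2$.

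If $z_v>0$, then $D(v)$ contains a disk of radius $z_v/2$ inside $O_8$. Comparing areas gives $\sum_vp_vz_v^2=O(1)$ for any weights $p\ge0$ that total $O(1)$ on every clique. This applies to $\pi$ and to each $y\in\mathcal Y$. By Cauchy–Schwarz and (1),
$$\sum_v\pi_vz_v\le\sqrt{\pi(M\cup F_0)}\cdot O(1)=O(\sqrt m),\qquad \sum_u\gamma_uy_uz_u\le\Big(\sum_u\gamma_u^2y_u\Big)^{1/2}\cdot O(1)=O(\sqrt m).$$

**Rounding.** Now take an optimal $(\ell,z)$ and apply Lemma 4. For each listed $Z$, let $W=\{v:\operatorname{dist}(v,Z)\le9z_v\}$.

On a short path ending in $Z$, let $v$ maximize $z$. By (2) for the prefixes, every vertex of the path has length at most $3z_v$. So $v\in W$, which proves (b).

Finally, $\Pr[v\in W]=O(z_v)$. For each $K$, the expectation of $\pi(W)+\gamma(W\cap K)$ is therefore $O(\sqrt m)$, which proves (c). ∎

### 3.2 Branching Process

**Theorem 1.** *Triangle Hitting Set on disk graphs can be solved deterministically in $2^{O(\sqrt k)}n^{O(1)}$ time without a geometric representation.*

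*Proof.* Start with the family of all triangles. Dropping one member of a sunflower with $k+2$ members preserves the hitting sets of size at most $k$. By the sunflower lemma [9, Section 2.6], we can reduce the family to $O(k^3)$ triangles in polynomial time. We restrict $G$ to their vertices, so that $n=O(k^3)$, and compute $M$ with $|M|\le3k$. Put
$$\beta=20+C_1\sum_{i\ge0}\sqrt{3k(39/40)^i}=O(\sqrt k).$$

During the recursion, each vertex is *deleted*, *kept* or *undecided*. A call receives a set $U$ of undecided vertices whose outside neighbors are all decided. It returns a subset of $U$ that, with the deleted vertices, hits all triangles meeting $U$, or it fails. Initially $U=V(G)$.

Let $m=|M\cap U|$. If $m\le20$, use the single pair $(Z,W)=(U,M\cap U)$. Otherwise use the pairs of Lemma 5 for $G[U]$ that have $\pi(W)\le C_1\sqrt m$. For each pair, do the following.

1. Decide the vertices of $W$ in all possible ways. If $m>20$, require that the kept vertices of $W\cap M$ have total cost at most $C_1\sqrt m$.
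2. While some triangle without a deleted vertex contains an undecided vertex of $Z$, branch on which of its undecided vertices to delete. Abandon the branch if Step 2 has made more than $\beta$ deletions along the current recursion path.
3. Keep the undecided vertices of $Z$. Abandon the branch if the kept vertices contain a triangle. Otherwise recurse on each component of the undecided part of $U$, and add the answers to the vertices just deleted.

Return the smallest set found.

**Running time.** For $m>20$, Step 1 has at most
$$2^{|W\cap F|}\cdot2^{C_1\sqrt m}\prod_{u\in W\cap M}(1+2^{-\gamma_u})=2^{O(\sqrt m)}$$
outcomes, which can be listed by backtracking. A call is determined by at most $\beta$ ternary choices and, at each of $O(\log k)$ depths, by a pair, an outcome of Step 1 and a component. Since $m$ decreases geometrically, there are $2^{O(\sqrt k)}k^{O(\log k)}=2^{O(\sqrt k)}$ calls.

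**Correctness.** Every returned set is valid. Let $S$ be a minimum triangle hitting set and $K=M\setminus S$. Follow the branches that use the pair given by (c) for $K\cap U$ and that decide according to $S$.

Along such a recursion path, let $W^*$ be the union of the sets $W$, and let $D$ be the set deleted in Step 2. Then $|K\cap W^*|\le\beta$.

A vertex of $D$ was equal or adjacent to a vertex of $Z\setminus W$ when it was deleted. By (b), it lies in $F$ and had no undecided neighbor in $M$. Also $Z\cap M\subseteq W$, so vertices of $M$ are decided only in Step 1. Hence $N(D)\cap M\subseteq W^*$.

Every triangle meeting $D$ contains a vertex of $M$. It follows that $(S\setminus D)\cup(K\cap W^*)$ hits all triangles. By the minimality of $S$, we get $|D|\le\beta$, so the branch is never abandoned in Step 2.

In Step 3, all triangles through an undecided vertex of $Z$ are hit by other vertices of $S$. Such a vertex is therefore not in $S$, and keeping it agrees with $S$. By induction, each call on these branches returns at most $|S\cap U|$ vertices. ∎

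## 4 Feedback Vertex Set and Odd Cycle Transversal

For these problems a separator must also transmit connectivity or colors. We therefore need its kept vertices to form few components. We first restrict the vertices that we may have to guess.

**Lemma 6.** *For FVS, and for OCT when an odd cycle transversal of size at most $k+1$ is given, one can compute in deterministic polynomial time a set $\mathcal C$ of $k^{O(1)}$ vertices such that, if a solution of size at most $k$ exists, then one lies in $\mathcal C$.*

*Proof.* For FVS, run Thomassé's kernel [26], as presented in [9, Section 9.1]. It retains $O(k^2)$ of the original vertices. A solution of the kernel, together with the at most $k$ vertices forced by the rules, is a solution of the input. Let $\mathcal C$ consist of the retained and the forced vertices.

For OCT we follow [17, 25] and use the cut-covering lemma. Given a digraph with terminal sets $T^+,T^-$, it computes in polynomial time a set of $(|T^+|+|T^-|)^{O(1)}$ vertices that contains a minimum vertex cut between any subset of $T^+$ and any subset of $T^-$. Kratsch and Wahlström [17] proved it with randomization, and Koana and Kumabe [16] derandomized it. This is our only use of [16].

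Let $O$ be the given transversal and $(V_0,V_1)$ a bipartition of $G-O$. Orient the edges of $G-O$ both ways. For each $x\in O$ and $i\in\{0,1\}$, add $k+1$ sources with arcs to $N(x)\cap V_i$, and $k+1$ sinks with arcs from $N(x)\cap V_{1-i}$.

If $x$ gets color $i$, then its neighbors in $V_i$ must switch color and those in $V_{1-i}$ must not. Thus a proper coloring $\chi$ of $O\setminus S$ extends to $G-S$ exactly when $S\setminus O$ separates the sources of all pairs $(x,\chi(x))$ from the sinks of all these pairs. We may replace $S\setminus O$ by any minimum such cut, and a minimum cut of size at most $k$ contains no terminal. So we take $O$ together with the non-terminal vertices of the cut-covering set. ∎

For OCT, iterative compression [25] supplies the required transversal at the cost of a factor $n$. We compute $M$ with $|M|\le3k$, add it to $\mathcal C$, and fix an integer $\lambda=\Theta(\log k)$ with $|\mathcal C|\le2^\lambda$.

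Sections 4.1–4.3 will be applied to induced subgraphs. There, $G$ is any disk graph, $M$ is a triangle hitting set with $|M|\le m$, and $\lambda\le m\le4k$. We put $t=\sqrt{m\lambda}$, so $t\ge\lambda$.

### 4.1 Gates and Shadows

The neighborhood of a path is too large to serve as a separator. We define a smaller set, its *shadow*, without using the drawing. Let
$$B=F\cap\bigcup_{u\in M}N^+[u],\qquad A=M\cup B,\qquad L=V(G)\setminus A.$$
Then $|B|\le\kappa m$, and $N(v)\cap M\subseteq N^+[v]$ for every $v\in L$. For an edge $ab$, put $T(ab)=N(a)\cap N(b)\cap L$. This set is empty if $a,b\in F$.

For $a\in M$, let $Q_a$ be the vertex set of a maximal matching of $G[N(a)\cap L]$. It is a vertex cover of that graph. The set $R_a\subseteq N(a)\cap L$ of *gates* of $a$ consists of:

- all vertices of $Q_a$;
- for each $b\in Q_a$, one vertex of $T(ab)\setminus Q_a$, if there is one;
- for each neighbor $b\in A$ of $a$ that lies in $B$ or precedes $a$, one vertex of $T(ab)$, if there is one.

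Put $R_v=\emptyset$ for $v\in F$.

**Lemma 7.** *If $S$ hits all triangles and $X=S\triangle M$ has size at most $m$, then $\sum_{a\in X}|R_a|\le C_2m$ for a constant $C_2\ge 1$.*

*Proof.* The sets $K=X\cap M$ and $X\cap F$ are triangle-free. For $a\in K$, every matching edge in $Q_a$ forms a triangle with $a\notin S$, so it meets $X\cap F$. Hence the first two rules contribute at most four times the number of edges between $K$ and $X\cap F$. The third contributes at most the number of edges between $K$ and $B$, plus $\sum_{b\in M}|N^+[b]\cap K|$. Each term is $O(m)$ by Lemma 1. ∎

Define shadows by
$$\operatorname{sh}(v)=\{v\}\cup\{a:v\in R_a\}\quad(v\in L),\qquad \operatorname{sh}(x)=(N[x]\cap A)\cup\bigcup_{c\in R_x}\operatorname{sh}(c)\quad(x\in A).$$
The shadow of a set is the union of the shadows of its vertices.

**Lemma 8.** *Let $G'$ be a component of $G-Z_0$, where $Z_0\subseteq A$, and let $\mu\ge0$ be vertex weights. Fix a path in $G'$ from each vertex to a common root. There are at most six of these paths, with vertex set $P$, such that every component of $G'-\operatorname{sh}(P)$ has weight at most $\mu(G')/2$.*

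*Proof.* Call an edge $ab$ *good* if $T(ab)=\emptyset$ or if, up to swapping its ends, $a\in M$, $b\in L$ and $T(ab)\subseteq R_a$. We claim that the ends of every edge $ab$ are joined by a walk of good edges whose inner vertices lie in $R_a\cup R_b$.

Suppose that $ab$ is not good. Then we may assume $a\in M$. If $b\in L$, then $T(ab)\not\subseteq Q_a$, so $b\in Q_a$ and $R_a$ contains some $c\in T(ab)\setminus Q_a$. As $Q_a$ is a vertex cover, $T(ac)\subseteq Q_a$. So $ac$ and $cb$ are good. If $b\in A$, then $R_a\cup R_b$ contains some $c\in T(ab)$, and we apply the previous case to $ac$ and $bc$ as needed. This proves the claim.

These walks stay in $G'$, because gates lie in $L$. Reroute the given paths along them, and apply Lemma 3 to the graph of good edges of $G'$. Let $\Pi$ be the resulting subgraph, $P$ the vertex set of the corresponding original paths, and $Z=\operatorname{sh}(P)$. By definition, $V(\Pi)\subseteq Z$ and $V(\Pi)\cap A\subseteq P$. Moreover,
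$$R_a\cap Z\ne\emptyset\ \Longrightarrow\ a\in Z.\tag{3}$$
By (3) and the claim, every component of $G'-Z$ is connected by good edges. It remains to show that no good edge $cd$ with $c,d\notin Z$ crosses an edge $ab$ of $\Pi$. By Lemma 2 and symmetry, there are two cases.

*Case 1: $abc$ is a triangle.* If $c\in L$, then $c\in T(ab)$. Since $ab$ is good, $c$ is a gate of an end of $ab$ that lies in $P$, so $c\in Z$. Now let $c\in A$. If $a$ or $b$ is in $A$, then $c$ is in its shadow. Otherwise $c\in M$ and $Q_c$ contains $a$ or $b$, so $c\in Z$ by (3).

*Case 2: $acd$ is a triangle.* If $a\in L$, then $a\in T(cd)$. Since $cd$ is good, $a$ is a gate of $c$ or $d$, which is in $Z$ by (3). Now let $a\in A$. Then $N[a]\cap A\subseteq Z$, so $c,d\in L$ and $a\in M$. Hence $Q_a\subseteq Z$ contains $c$ or $d$.

Both cases contradict $c,d\notin Z$. ∎

### 4.2 Separators for Fractional Weights

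A *split* consists of a set $Z=Z^1\cup Z^2$ and a partition of $V(G)\setminus Z$ into $O(1)$ pairwise nonadjacent parts $U_i$, such that:

- $|Z^1|=O(t)$;
- $Z^2\cap F$ is the union of $O(t)$ paths of $G[F]$;
- $|M\cap U_i|\le m/2$ for all $i$.

We will try all subsets of $Z^1$, but only small subsets of $Z^2$. The weights $y$ below should be thought of as an estimate of $S\triangle M$.

**Lemma 9.** *Let $y\ge0$ satisfy $y(V(G))=O(m)$, $\sum_a|R_a|y_a=O(m)$, and $y(N^+[v])=O(1)$ for all $v$. In polynomial time one can compute a split with $y(Z^2)=O(t/\lambda)$ and $y(U_i)\le m/8$ for all $i$.*

*Proof.* Put $w_a=\min\{1,\lambda y_a\}$ on $M$ and $w_v=1$ on $F$. Then $w(N^+[v])=O(\lambda)$ for all $v$. In particular, cliques have weight $O(\lambda)$, and so does $N(v)\cap M$ for $v\in L$. Define
$$\ell_v=\lambda y_v+w(\operatorname{sh}(v)\setminus\{v\})\quad(v\in L),\qquad \ell_x=1+w(\operatorname{sh}(x))\quad(x\in A).$$
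Thus $\ell_v=O(\lambda)$ on $L$. We claim that
$$\sum_vw_v\ell_v=O(\lambda m).\tag{4}$$

The vertices of $L$ contribute $\lambda y(L)+\sum_aw_a|R_a|=O(\lambda m)$. For $x\in A$,
$$\ell_x\le1+|R_x|+w(N[x]\cap A)+w(\{a:R_a\cap R_x\ne\emptyset\}).$$
Multiplied by $w_x$ and summed over $A$, the first two terms give $O(\lambda m)$. The third gives at most $2\sum_{x\in A}w_x\,w(N^+[x])=O(\lambda m)$.

For the fourth term, charge each pair $a,x\in M$ to its smaller disk, say $x$. Let $c\in L$ be a common neighbor.

- If $r_c\le r_x$, then $D(a)$ meets the disk of radius $3r_x$ concentric with $D(x)$. By (P), these vertices $a$ have total weight $O(\lambda)$.
- If $r_c>r_x$, then (P) leaves $O(1)$ choices of $c$, and each has $w(N(c)\cap M)=O(\lambda)$.

This proves (4).

Next we halve any given weights $\mu$. Choose $s=\Theta(t)$ so that $\ell_v\le s$ on $L$, and let $Z_0=\{v:\ell_v>s\}\subseteq A$. By (4), $w(Z_0)=O(t)$. If no component of $G-Z_0$ has more than half of $\mu$, take $Z=Z_0$ and $P^*=\emptyset$. Otherwise let $G'$ be that component.

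In $G'$, fix a root $o$, shortest paths to $o$, and a $\mu$-median $\theta$. By (L2) and (4), for some $\tau\in(0,s)$ the levels $\Lambda_o(\theta\pm\tau)$ have $w$-weight $O(t)$. Find the set $P$ of Lemma 8 by trying all choices of six paths. Let $P^*$ consist of the vertices of $P$ whose intervals meet $[\theta-2s,\theta+2s]$. By (L3), $P^*$ is a union of at most six paths and $\ell(P^*)=O(t)$. Put
$$Z=Z_0\cup\Lambda_o(\theta-\tau)\cup\Lambda_o(\theta+\tau)\cup\operatorname{sh}(P^*).$$

A vertex of $G'$ in $\operatorname{sh}(v)$, where $v\in P$, is at most two edges from $v$ in $G'$. By (L1), every central vertex of $\operatorname{sh}(P)$ therefore lies in $\operatorname{sh}(P^*)$. So every component of $G-Z$ has at most half of $\mu$.

Let $Z'=Z\setminus(P^*\cap L)$. The definition of $\ell$ gives $w(Z')=O(t)$ and $\lambda y(P^*\cap L)=O(t)$. Let $Z^1$ consist of the vertices of $Z'$ with $w=1$, and let $Z^2=Z\setminus Z^1$. Then $|Z^1|=O(t)$ and $y(Z^2)=O(t/\lambda)$. Also $Z^2\cap F=P^*\cap L$. This is a union of $O(t)$ paths, because every vertex of $A$ has length at least 1.

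Finally, let $\mu$ be $y$ plus the indicator of $M$, which has total weight $O(m)$. While some component has weight more than $m/8$, apply the construction to $G$ with $\mu$ restricted to that component, and take the union of the separators. This ends after $O(1)$ applications. Merge the components greedily into $O(1)$ parts of weight at most $m/8$. ∎

### 4.3 Learning the Weights

**Lemma 10.** *In $2^{O(\lambda^2)}n^{O(1)}$ time one can compute a list of $2^{O(\lambda^2)}$ splits with the following property, for a constant $C_3$. If $S$ hits all triangles and $X=S\triangle M\subseteq\mathcal C$ has size at most $m$, then some listed split satisfies $|X\cap Z^2|\le C_3t/\lambda$ and $|X\cap U_i|\le m/2$ for all $i$.*

*Proof.* By Lemmas 1 and 7, the indicator vector $x$ of $X$ satisfies
$$x(V(G))\le m,\qquad\sum_a|R_a|x_a\le C_2m,\qquad x(N^+[v])\le2\kappa\quad\text{for all }v.$$
Each inequality has the form $\sum_vc_vx_v\le b$ with $c\ge0$. A vertex with $c_v>b$ in one of them cannot be in $X$. Set $y_v=0$ on those vertices and outside $\mathcal C$, and $y_v=2^{-\lambda}$ elsewhere. Repeat the following step.

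1. If $\sum_vc_vy_v>4b$ for one of the inequalities, multiply every $y_v$ by $1-c_v/(2b)$.
2. Otherwise output the split of Lemma 9. Then branch: double $y$ on $Z^2$, or double it on one of the parts $U_i$.

Consider the potential
$$\Phi=y(V(G))+\sum_{v\in X}\log(1/y_v).$$
Initially $\Phi\le1+m\lambda$. It is always nonnegative, because $\xi\ge\log\xi$ for $\xi>0$.

Step 1 decreases the first term by more than 2. Since $-\log(1-\xi)\le2\xi$ on $[0,1/2]$, it increases the second by at most $\sum_{v\in X}c_v/b\le1$. So $\Phi$ drops by at least 1.

In Step 2, doubling on a set $Y$ changes $\Phi$ by $y(Y)-|X\cap Y|$. If $|X\cap Z^2|\ge y(Z^2)+1$, then doubling on $Z^2$ decreases $\Phi$ by at least 1. If $|X\cap U_i|>m/2$, then doubling on $U_i$ decreases it by at least $3m/8$. If neither happens, the split has the required property.

A suitable split is therefore output along some branch that has $O(m\lambda)$ steps, of which only $O(\lambda)$ double a part. We explore all such branches. There are $(m\lambda)^{O(\lambda)}=2^{O(\lambda^2)}$ of them, and the weights are rationals of polynomial bit length. ∎

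### 4.4 The Algorithm

**Theorem 2.** *Feedback Vertex Set and Odd Cycle Transversal on disk graphs can be solved deterministically in $2^{O(\sqrt{k\log k})}n^{O(1)}$ time without a geometric representation.*

*Proof.* A call $(U,J,m)$ receives the undecided set $U$, the set $J$ of vertices kept by its ancestors, and a bound $m\ge|M\cap U|$. Every neighbor of $U$ outside $U\cup J$ has been deleted. The call returns a family of subsets of $U$. We start with $(V(G),\emptyset,4k)$ and accept if the returned family contains a solution of size at most $k$.

If $m\le\lambda$, form all sets $(M\cap U)\triangle X'$ with $X'\subseteq\mathcal C\cap U$ and $|X'|\le m$.

Otherwise apply Lemma 10 to $G[U]$. For each split, try every set $X_Z$ that is the union of a subset of $Z^1$ and at most $C_3t/\lambda$ vertices of $Z^2\cap\mathcal C$. Delete $S_Z=(M\cap Z)\triangle X_Z$, keep the rest of $Z$, and call $(U_i,\ J\cup(Z\setminus S_Z),\ m/2)$ for each part. Form all unions of $S_Z$ with one returned set from each part.

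In both cases, prune the family by Lemma 11 below before returning it.

**Running time.** A split has $2^{O(t)}|\mathcal C|^{O(t/\lambda)}=2^{O(t)}$ choices of $X_Z$. The kept vertices of $Z$ lie in $Z^1$, in $X_Z$, or on the $O(t)$ paths forming $Z^2\cap F$. Only $|X_Z|=O(t)$ vertices are deleted from those paths. So the kept vertices form $O(t)$ components.

Since $m$ is halved at each depth, the values of $t$ along a recursion path sum to $O(\sqrt{k\lambda})$. Thus $G[J]$ has $O(\sqrt{k\lambda})$ components, and every returned family has size $2^{O(\sqrt{k\lambda})}$. There are $2^{O(\sqrt{k\lambda}+\lambda^3)}$ calls, and each does $2^{O(\sqrt{k\lambda}+\lambda^2)}n^{O(1)}$ work of its own. This is the stated bound.

**Correctness.** Let $S\subseteq\mathcal C$ be a solution of size at most $k$, and let $X=S\triangle M$. Call a call *consistent* if the decisions of its ancestors agree with $S$ and $|X\cap U|\le m$. The initial call is consistent.

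We prove the following by induction for every consistent call. If a solution $S^*$ agrees with $S$ on $U$ and on the decided vertices, then some returned set $S'$ has $|S'|\le|S\cap U|$ and makes $(S^*\setminus U)\cup S'$ a solution.

For $m\le\lambda$, the unpruned family contains $S\cap U$. Otherwise take the split that Lemma 10 gives for $X\cap U$, and take $X_Z=X\cap Z$. All its child calls are consistent. Apply the induction hypothesis to $U_1,U_2,\dots$ in turn, each time modifying $S^*$ only inside the current part. This gives a suitable set in the unpruned family. In both cases, Lemma 11 with $Y=S^*\setminus U$ shows that a suitable set survives the pruning. ∎

## 5 Dynamic Programming across a Separator

The pruning step is standard. For FVS it is the rank-based method of [6, 13].

**Lemma 11.** *Let $U$ and $J$ be disjoint vertex sets, let $G[J]$ have $b$ components, and let $\mathcal A$ be a family of subsets of $U$. For either problem, one can compute in $2^{O(b)}|\mathcal A|\,n^{O(1)}$ time a subfamily $\mathcal A'$ of size at most $2^b$ with the following property. Suppose that $Y$ is disjoint from $U\cup J$ and contains every neighbor of $U$ outside $U\cup J$. If $S'\cup Y$ is a solution for some $S'\in\mathcal A$, then $S''\cup Y$ is a solution for some $S''\in\mathcal A'$ with $|S''|\le|S'|$.*

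*Proof.* The graph $G-(S'\cup Y)$ is the union of $G_1=G[(U\cup J)\setminus S']$ and $G_2=G-(U\cup Y)$. These graphs share exactly $G[J]$.

For OCT, the graph $G[J]$ has at most $2^b$ proper 2-colorings. For each, retain a smallest $S'$ for which it extends to $G_1$, if there is one.

For FVS, discard $S'$ if $G_1$ has a cycle. Otherwise $G_1$ partitions the $b$ components of $G[J]$ by connectivity. Choose a forest on $\{1,\dots,b\}$ whose components form this partition. Let $\omega(S')$ be the wedge product of the vectors $e_i+e_j\in\mathbb F_2^b$ over its edges $ij$. If $G_2$ is a forest, define $\omega_Y$ from it in the same way.

Then $G_1\cup G_2$ is acyclic exactly when the multigraph union of the two auxiliary forests is acyclic, that is, when $\omega(S')\wedge\omega_Y\ne0$. The exterior algebra has dimension $2^b$. Scan the sets in order of size, and retain a set if its vector is independent of those already retained. Every $\omega(S')$ is then a sum of vectors of retained sets that are no larger than $S'$. If $\omega(S')\wedge\omega_Y\ne0$, the same holds for one of them. ∎

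## 6 Lower Bound

The idea is that a clique of $q$ disks can carry $\log q$ bits across $h$ unrelated constraints while adding only $O(q+h)$ to $k$.

We pass through *Independent Transversal*. Its input is a graph whose vertices are partitioned into cliques, called *classes*. It asks for an independent set with one vertex in each class. Edges between classes are *conflicts*. The answer does not change if we *subdivide* a conflict $yy'$ into a path $y,p,p',y'$ and make $\{p,p'\}$ a new class.

A *layout* draws the classes as disjoint axis-parallel boxes. Each vertex of a class has a small interval, its *port*, on both the top and the bottom side of the box, in the same left-to-right order. Conflicts are pairwise disjoint polygonal curves between ports of their ends. A curve may *traverse* a box horizontally from side to side, and otherwise it avoids the boxes. The *size* of a layout is the number of vertices plus the number of traversals.

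**Lemma 12.** *A 3-CNF formula with at most $N$ variables and $N$ clauses can be turned in polynomial time into an equivalent instance with a layout of size $O(N^2/\log N)$. Each box has $O(\sqrt N)$ vertices and traversals, and all coordinates have $O(\log N)$ bits.*

*Proof.* Assume that $N$ is large. Group the clauses into $O(N/\log N)$ *batches* of at most $(\log N)/30$ clauses. Each batch has at most $q=N^{1/10}$ satisfying assignments to its own variables. If it has none, output a trivial no-instance. Group the variables into $O(\sqrt N)$ *bands* of $O(\sqrt N)$ variables.

Form a grid with a row for each band and a column for each batch. Give every variable its own height within its row. Each cell contains a tall *batch box*, whose vertices are the satisfying assignments of the batch. For each variable in both the band and the batch, the cell also contains a *variable box* $\{\text{true},\text{false}\}$. It lies to the left of the batch box, at the height of that variable. There are three types of conflicts.

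1. Opposite values in consecutive boxes of one variable conflict. These two curves run at the height of the variable and traverse the batch boxes on their way.
2. Distinct assignments in vertically consecutive batch boxes conflict. These curves run in the gap between the two rows.
3. Within a cell, each assignment conflicts with the opposite value in each variable box. These curves run up a corridor to the left of the batch box and enter its top ports.

The conflicts force one value per variable, one satisfying assignment per batch, and agreement between them. So the instance is equivalent to the formula. It has $O(N^{3/2})$ cells, $O(qN^{3/2})$ vertices and $O(N^2/\log N)$ traversals.

Draw each curve with $O(1)$ bends in general position, and count the crossings.

- Curves of type 1 cross each other $O(N)$ times in total, next to the variable boxes.
- Curves of type 2 avoid those of type 1, and cross each other $O(q^4)$ times per cell.
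- Each of the $O(qN)$ curves of type 3 has $O(\sqrt N+q^2)$ crossings.

So there are $O(N^{1.9})$ crossings. At each crossing, subdivide one of the two conflicts and place the new class $\{p,p'\}$ there as a tiny box. The subdivided curve enters the top port of $p$ and leaves from the bottom port of $p'$. The other curve traverses the box. This adds $O(1)$ to the size per crossing. ∎

**Lemma 13.** *From the layout of Lemma 12, one can construct in $2^{O(\sqrt N)}$ time a set of disks and an integer $k=O(N^2/\log N)$ such that the following are equivalent: the instance has an independent transversal; the disk graph has a feedback vertex set of size at most $k$; it has an odd cycle transversal of size at most $k$.*

*Proof.* At each traversal, subdivide the conflict twice. This inserts a path $a',a,b,b'$ with new classes $\{a',a\}$ and $\{b,b'\}$. Call the conflict $ab$ *short*. Call all other conflicts, and the edges $a'a$ and $bb'$, *long*.

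**The gadget.** Consider a box with vertices $u_1,\dots,u_q$. Let $a_ib_i$, for $i=1,\dots,h$, be its short conflicts from top to bottom, with $a_i$ on the left. Put $\rho_i=10^iq$ and $R=10^{h+1}q$. Take the following disks.

- The disk $u_j$ has center $(j,-R)$ and radius $R$.
- The disks $a_i$ and $b_i$ have centers $(-\rho_i,-\rho_i)$ and $(\rho_i,-\rho_i)$, and radius $1.1\rho_i$.
- Two *guards* have centers $(0,-R\pm2)$ and radius 1.

The disks $u_j$ form a clique, and each contains both guards. The guards are disjoint and meet no other disks. The point $(0,-\rho_i)$ lies in $a_i$, in $b_i$ and in every $u_j$. Both $a_i$ and $b_i$ lie in the annulus $0.3\rho_i<|p|<2.6\rho_i$, so pairs with different indices are disjoint.

Consider vertical rays that start on the boundary of a disk, at horizontal distance at most $1/4$ from its center. We use upward and downward rays from each $u_j$, and upward rays from each $a_i$ and $b_i$. No such ray meets another disk of the gadget:

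- On this range of abscissas, $u_j$ extends at least $1/(4R)$ beyond every other $u_{j'}$, both above and below. Its downward rays are far from all remaining disks.
- An upward ray from $u_j$, or from a pair with index less than $i$, stays at distance more than $1.3\rho_i$ from the centers of $a_i$ and $b_i$.
- The rays from $a_i$ and $b_i$ start above all the $u_j$. They pass to the side of the other disk of the pair and of all pairs with smaller index.

From left to right, the upward rays belong to $a_h,\dots,a_1,u_1,\dots,u_q,b_1,\dots,b_h$, and the downward rays to $u_1,\dots,u_q$. This is the cyclic order in which the corresponding curves reach the box. So we can scale the gadget into the middle of the box and connect those curves to the rays without crossings. Represent each $a'$ and $b'$ by a tiny disk on its curve.

**Long edges.** Each long edge is now a curve between its two disks that meets no other disk or curve. Since $q,h=O(\sqrt N)$, all clearances can be taken to be at least $2^{-O(\sqrt N)}$.

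Along each curve, place two chains of much smaller disks. Each chain forms a path between the two end disks and has no other adjacencies. Adjust the number of disks on a straight piece so that the two paths have lengths of opposite parity. This uses $2^{O(\sqrt N)}$ disks in total. Let
$$k=\sum_{\text{classes }Q}(|Q|-1)=O(N^2/\log N).$$

**Equivalence.** Given an independent transversal, delete the $k$ class vertices outside it. Every long edge loses an end, so no chain disk lies on a cycle. What remains of a gadget is a star: one $u_j$, adjacent to the guards and to at most one disk of each pair $a_i,b_i$. So the deleted set is a feedback vertex set, and hence also an odd cycle transversal.

Conversely, let $S$ be an odd cycle transversal of size at most $k$. A cycle through a chain disk passes through both ends of the chain, so we may assume that $S$ contains no chain disk. Then $S$ contains an end of every long edge. In particular, it meets each class $\{a',a\}$ and $\{b,b'\}$.

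For a box class $Q$, a triangle-free subset of $Q$ and its guards has at most three vertices. It has three only if it consists of one $u_j$ and both guards. So $S$ has at least $|Q|-1$ vertices in this set.

These bounds concern disjoint sets and sum to $k$, so all are tight. Exactly one vertex of each class survives. The survivors span no long edge. They span no short conflict either, because its ends would form a triangle with the surviving $u_j$ of that box. They form an independent transversal. ∎

Lemmas 12 and 13 give the following theorem, since $k=O(N^2/\log N)$ implies $\sqrt{k\log k}=O(N)$.

**Theorem 3.** *3-SAT with at most $N$ variables and $N$ clauses reduces in $2^{O(\sqrt N)}$ time to Feedback Vertex Set and to Odd Cycle Transversal on disk graphs, with a geometric representation and with $k=O(N^2/\log N)$. Consequently, a $2^{o(\sqrt{k\log k})}n^{O(1)}$-time algorithm for either problem would solve such formulas in $2^{o(N)}$ time. A $2^{O(\sqrt k)}n^{O(1)}$-time algorithm would solve them in $2^{O(N/\sqrt{\log N})}$ time.*
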